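# Realizing countable weakly divisible refinement monoids by exchange rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The monoid $V(R)$ of finitely generated projective modules over an exchange ring $R$ is conical and has the refinement property. The realization problem asks whether, for countable monoids, these are the only restrictions. We prove that they are for all *weakly divisible* monoids, those in which every element has the form $2y+3z$. Nothing is assumed about cancellation, perforation, or ideals, and $R$ can be taken to be a countable algebra over any countable field.

Our proof uses Laurent series over Bergman's universal hereditary algebras. Its main step is a local algorithm on lattices over a valuation ring, which makes a given matrix approximately von Neumann regular after a few rows and columns have been added.

## 1. Introduction

### 1.1. History of the problem

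A basic question about von Neumann regular rings is which of their invariants can be prescribed. For the lattice of principal right ideals, this is the coordinatization problem. Jónsson [14] solved it positively for countable sectionally complemented modular lattices with a large $4$-frame, and Wehrung [19] showed that the conclusion fails in cardinality $\aleph_1$.

In those results the frame supplies the ring operations. Much less is known when only the dimension theory of the lattice is prescribed, that is, the commutative monoid $V(R)$ of isomorphism classes of finitely generated projective modules. If $R$ is regular, or more generally an exchange ring, then $V(R)$ is a conical refinement monoid [6]. Goodearl [13] asked which monoids arise. Wehrung [17] found one of cardinality $\aleph_2$ that comes from no regular ring. The *realization problem* is therefore posed for countable monoids, both for regular rings and for exchange rings [1, 5].

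The answer is positive for dimension monoids, for finitely generated monoids [3], and for the super adaptable monoids of Ara, Bosa, Cantier, Pardo, and Vilalta [2]. All these monoids are unperforated and separative. Ara and Goodearl [5] realized some particular monoids outside these classes. A recent preprint [21] constructs a simple C\*-algebra of real rank zero with a finite projection whose double is properly infinite, so exchange rings need not be separative. We know of no published theorem that realizes a general class of non-separative monoids.

**Main Theorem.** *Let $k$ be a countable field and let $M$ be a countable, conical, weakly divisible refinement monoid with an order-unit $e$. Then there is a countable exchange $k$-algebra $R$ with $(V(R),[R])\cong(M,e)$.*

Weak divisibility only excludes atoms in the quotients of $M$ (cf. [7, Section 3]). We do not settle the problem for monoids with such atoms, nor the problem for regular rings.

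### 1.2. From Bergman algebras to exchange rings

Bergman's construction [8] realizes any finite set of equations of $M$ by universal isomorphisms, which we call *couplings*. Passing to Laurent series does not change the monoid (Lemma 3.1). It then suffices to make each matrix $a$ *approximately regular*: there should be $b$ with $bab=b$ and $a-aba$ small. We achieve this by replacing the couplings with other isomorphisms of norm close to $1$, which preserves everything done earlier.

Section 6 achieves approximate regularity after adding a small border to $a$. Section 7 removes the border by planting finite-dimensional solutions of $a\xi=0$ inside the couplings, a device suggested by the example of Chuang and Lee [10]. Section 8 repeats these steps along a finite chain of ideals.

### 1.3. A local algorithm

Inside $M$ we can only perform constructions that depend on a bounded neighbourhood in a graph, and exact balancing problems have no such solution in general (cf. Marks [15]). Section 5 gives a substitute. It is modelled on Bertsekas's auction algorithm [9], with lattices as prices, and it is allowed to discard a small proportion of the edges.

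## 2. Basic concepts

### 2.1. Monoids

Monoids are commutative, and $a\le b$ means that $b=a+c$ for some $c$. A monoid is *conical* if $a+b=0$ implies $a=0$. It has *refinement* if any two finite decompositions of an element have a common refinement.

Throughout, $M$ is a countable, conical, weakly divisible refinement monoid. An *ideal* is a submonoid that is a lower subset, and $\langle a\rangle$ is the ideal generated by $a$. The ideals form a distributive lattice. We use three facts.

* **(M1)** If $x_1,\dots,x_r\in\langle h\rangle$, then $h=\sum_a g_a$ and $x_i=\sum_a n_{ia}g_a$ for some $g_a\in M$ and integers $n_{ia}\ge0$.
* **(M2)** For every $n$, each element is a finite sum of elements $n_yy$ with $n_y\ge n$.
* **(M3)** If $g\in\bigcap_{i\le r}\langle x_i\rangle$, then for every $n$ there is $h$ with $\langle h\rangle=\langle g\rangle$ and $nh\le x_i$ for all $i$.

The first follows from refinement and the second from weak divisibility. For the third, write $x_1=\sum g_a$ and $g=\sum n_ag_a$. The sum of the $g_a$ with $n_a>0$ lies below both $g$ and $x_1$ and generates $\langle g\rangle$. Repeat this for the other $x_i$, then apply (M2).

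### 2.2. Measures

We use Dobbertin's theorem [11] (see also [20, Chapter 4]). For each $a\in M$ there is a compact metrizable zero-dimensional space $\Omega_a$ with a finitely additive $M$-valued measure $\mu$ on its clopen sets, such that:

* $\mu(\Omega_a)=a$, and only the empty set has measure $0$;
* every decomposition $\mu(C)=b+c$ comes from a clopen partition of $C$.

This space is unique up to measure-preserving homeomorphism. Clopen subsets and finite disjoint unions of such spaces are again of this kind.

### 2.3. Approximate regularity

We work in additive categories with a submultiplicative ultrametric norm, in which $1+f$ is invertible whenever $\|f\|<1$. The norm of a matrix is the largest norm of its entries.

An *outer inverse* of $a$ is a morphism $b$ with $bab=b$. Its *defect* is $D=a-aba$. It is a *$\delta$-witness* if $\|D\|<\delta$.

**Lemma 2.1.** *Let $b$ be an outer inverse of $a$, with defect $D$.*

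1. *If $g,h$ are invertible, then $h^{-1}bg^{-1}$ is an outer inverse of $gah$, with defect $gDh$. Zero rows and columns of $a$ can be deleted without increasing the norm of the defect.*
2. *If $1+Eb$ is invertible, then $b(1+Eb)^{-1}$ is an outer inverse of $a+E$, with defect $D+(1-ab)(1+Eb)^{-1}E(1-ba)$.*
3. *If $a=a_0\oplus1$ and $\|D\|<\delta\le1$, then $b_{11}-b_{12}b_{22}^{-1}b_{21}$ is a $\delta$-witness for $a_0$.*

*Proof.* These are direct calculations. In (3), $b_{22}=1-D_{22}$ is invertible and the new defect is $D_{11}+D_{12}b_{22}^{-1}D_{21}$. ∎

A *bordered $\delta$-witness* for $a\colon X\to Y$ consists of a matrix
$$\mathfrak a=\begin{pmatrix}a&w\\w'&w''\end{pmatrix}\colon X\oplus W\to Y\oplus W'$$
and an outer inverse of $\mathfrak a$ such that the *main block* of the defect, the one from $X$ to $Y$, has norm less than $\delta$.

This block does not change when we add multiples of main rows or columns to border rows or columns, or multiply the latter by nonzero scalars. A small scalar makes the other blocks of the defect as small as we please. Hence Lemma 2.1(3) also applies to bordered witnesses.

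By Nicholson [16, Proposition 1.1], a ring $R$ is an exchange ring if and only if for each $a\in R$ there is an idempotent $f\in Ra$ with $R=Rf+R(1-a)$. If $b$ is a $1$-witness for $a$, then $f=ba$ works, because
$$(1-a)+af=1-(a-aba)\quad\text{is invertible.}\tag{2.1}$$

## 3. Presentations and their algebras

Enlarging $k$, we assume that it is algebraically closed. Put $K_n=k((t^{1/n}))$ and $K=\bigcup_nK_n$, with $|t|=1/2$.

A *presentation* $P$ consists of a finite set of *letters* and finitely many *couplings* $u_j\colon X_j\to Y_j$ between nonempty formal sums of letters. An *object* is a formal sum of letters. Let $\mathfrak B(P)$ be the $k$-linear additive category freely generated by the letters and by isomorphisms $u_j$.

We identify this category with the endomorphism ring of the sum of all letters. By Bergman [8, Sections 5 and 6], this ring is left and right hereditary, and its monoid is presented by the letters and the relations $X_j=Y_j$.

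In an *$M$-presentation*, every letter has a nonzero *dimension* $\mu(x)\in M$, and $\mu(X_j)=\mu(Y_j)$. This common value is the dimension of $u_j$. Letters of dimension $0$ that arise in a construction are omitted.

A *monomial* is a product of entries of the $u_j^{\pm1}$. Choose a basis of $\mathfrak B(P)$ consisting of monomials and compatible with the filtration by length. For $\rho\ge1$, put
$$\Bigl\|\sum\lambda_im_i\Bigr\|_\rho=\max|\lambda_i|\rho^{\operatorname{length}(m_i)},\qquad\|\cdot\|=\|\cdot\|_1.$$
These norms are submultiplicative. Let $A(P)$ be the union, over all $n$ and all $\rho>1$, of the completions of $K_n\otimes\mathfrak B(P)$ under $\|\cdot\|_\rho$.

For $f\in A(P)$ we have $\|f\|_\rho\to\|f\|$ as $\rho\downarrow1$, so Section 2.3 applies to $A(P)$. The elements of $K\otimes\mathfrak B(P)$ are called *polynomial*. Matrices whose entries are scalar multiples of identities of letters are called *constant*. The constant morphisms form a semisimple category.

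**Lemma 3.1.**

1. *Every idempotent $e$ on an object $Y$ of $A(P)$ can be written $e=js$, with $sj$ the identity of an object, $\|j\|\le1$, and $\|sy\|\le\|y\|$ whenever $y=ey$. The dual statement also holds.*
2. *If $P$ is an $M$-presentation, then isomorphic objects of $A(P)$ have the same dimension.*

*Proof.* Rename $t^{1/n}$ as $t$ and write $\mathfrak B=\mathfrak B(P)$. Let $Q$ be a finitely generated projective $\mathfrak B((t))$-module. Call a finitely generated $\mathfrak B[[t]]$-submodule $\mathcal L$ that spans $Q$ *good* if $\mathcal L/t\mathcal L$ is projective over $\mathfrak B$. In that case $\mathcal L\cong(\mathcal L/t\mathcal L)[[t]]$.

If $f\colon Q\to Q'$ is linear and $\mathcal L,\mathcal L'$ are good, then $\mathcal N=\mathcal L\cap f^{-1}\mathcal L'$ is good. Indeed, for large $n$, the module $\mathcal N/t^n\mathcal L$ is the kernel of a map $\mathcal L/t^n\mathcal L\to t^{-n}\mathcal L'/\mathcal L'$ between finitely generated projective $\mathfrak B$-modules, so it is finitely generated. Moreover $\mathcal N/t\mathcal N$ embeds in $\mathcal L/t\mathcal L\oplus\mathcal L'/t\mathcal L'$, so it is projective.

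(1) Let $\mathcal Y$ be the unit ball of $Y$. The good module $\mathcal Y\cap e^{-1}\mathcal Y$ is stable under $e$, so the image of $e$ has a good submodule. By the previous paragraph, $\operatorname{im}e\cap\mathcal Y$ is good too. It is therefore isomorphic to the unit ball of an object, which gives $j$ and $s$ over $\mathfrak B((t))$. For close polynomial approximations $j_0,s_0$, the pair $ej_0$, $(s_0ej_0)^{-1}s_0e$ lies in $A(P)$ and has the same properties.

(2) We use the familiar comparison of two lattices. Let $\mathcal L,\mathcal L'$ be good in $Q$, and put $\mathcal N_i=\mathcal L\cap t^i\mathcal L'$. The modules $\mathcal N_i/\mathcal N_{i+1}$ and $\mathcal N_{i+1}/t\mathcal N_i$ embed in $\mathcal L'/t\mathcal L'$ and $\mathcal L/t\mathcal L$ respectively, so they are projective. Their direct sum is isomorphic to both $\mathcal N_i/t\mathcal N_i$ and $\mathcal N_{i+1}/t\mathcal N_{i+1}$. Hence $\mathcal L/t\mathcal L\cong\mathcal L'/t\mathcal L'$, and Bergman's theorem applies. ∎

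An *$\varepsilon$-substitution* $\sigma$ from $P$ to $P'$ sends letters to objects, and couplings to isomorphisms of $A(P')$ with $\|\sigma(u_j)^{\pm1}\|<1+\varepsilon$. Between $M$-presentations it must preserve dimension. It extends to a functor on the $\|\cdot\|_{1+\varepsilon}$-completions, and $\|\sigma f\|\le\|f\|_{1+\varepsilon}$. This gives the following principle.

> **Persistence.** Given finitely many morphisms of $A(P)$, every $\varepsilon$-substitution with $\varepsilon$ small enough is defined on them, preserves the identities among them, and preserves any finitely many given strict upper bounds on their norms.

A *refinement* is a substitution that sends each coupling to a direct sum of couplings, up to permutations of letters. Its target may have additional letters and couplings. Refinements are contractive on all of $A(P)$. Any decomposition of the dimension of an object can be realized by splitting letters.

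An isomorphism is *$\varepsilon$-monomial* if it has the form $\gamma G\gamma'$, where $\gamma,\gamma'$ are constant isometries and $G$ is a direct sum of morphisms $\lambda u_j$ and $\lambda1$ with $|\lambda|^{\pm1}<1+\varepsilon$. A substitution is *$\varepsilon$-monomial* if all the $\sigma(u_j)$ are.

For $\varepsilon<1/2$, an *$\varepsilon$-assignment* is a substitution $\varphi$ such that each $\varphi(u_j)$ is at distance less than $1/2$ from an $\varepsilon$-monomial isomorphism. It is an $\varepsilon$-substitution. It remains an $\varepsilon$-assignment when followed by an $\varepsilon'$-monomial substitution with $\varepsilon'$ small.

## 4. Working modulo an ideal

Let $P$ be an $M$-presentation and $J$ an ideal of $M$. Deleting the letters and couplings whose dimension is in $J$ gives a presentation $P/J$ and a contractive surjection $A(P)\to A(P/J)$. "Modulo $J$" refers to this map.

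A polynomial morphism is *supported in $J$* if it is a combination of monomials involving only letters and couplings with dimension in $J$.

**Lemma 4.1.** *Let $I,J$ be ideals and let $f\in A(P)$.*

1. *If $\|f\|<r$ modulo $I+J$, then after a refinement $f\equiv f_0+f_1$ modulo $I$, with $\|f_0\|<r$ and $f_1$ supported in $J$. The same holds with $\le$ in place of $<$.*
2. *If $\|f\|<r$ both modulo $I$ and modulo $J$, then after a refinement $\|f\|<r$ modulo $I\cap J$.*

*Proof.* Let $f'$ be the finite sum of those terms of the $t$-expansion of $f$ that violate the bound.

(1) Split each letter of dimension in $I+J$ into a letter in $I$ and a letter in $J$. Then $f'$ is a combination of monomials, each passing through a letter in $I$ or in $J$.

For a coupling $X\to Y$, separate on each side the letters in $J$ from the others, and refine the resulting equation, as in Ara and Exel [4]. This splits the coupling into four. Only the three with dimension in $J$ touch the old letters in $J$. After $\ell$ repetitions, every monomial of length at most $\ell$ through a letter in $J$ is supported in $J$.

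(2) Now $f'$ vanishes modulo $I$ and modulo $J$. Apply the argument first to $I$ and then to $J$. The source letter of each nonzero entry of $f'$ then lies in $I\cap J$. ∎

**Lemma 4.2.** *If $a$ has $\delta$-witnesses modulo $I$ and modulo $J$ that agree modulo $I+J$, then after a refinement it has a $\delta$-witness modulo $I\cap J$.*

*Proof.* Split the letters in $I+J$ as above. There is a morphism $b$ that equals the first witness modulo $I$ and is arbitrarily close to the second modulo $J$. By Lemma 4.1(2), we can arrange that, modulo $I\cap J$, the norm of $b$ is bounded independently of the approximation, $\|a-aba\|<\delta$, and $\|bab-b\|$ is as small as we please. Newton's iteration $b\mapsto3bab-2babab$ then converges to a witness. ∎

**Lemma 4.3.** *Let $b$ be a $\delta$-witness for $a\colon X\to Y$ modulo $I+J$. After a refinement we have, modulo $I$, a factorization*
$$a=g(1\oplus T)h,\qquad g=(g_1\ \ j),\qquad h=\binom{h_1}{j'},$$
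*where $g,h$ are invertible and $\|j\|,\|j'\|\le1$. Modulo $I+J$, we have $\|T\|<\delta$ and $h^{-1}(1\oplus0)g^{-1}=b$.*

*Proof.* We compute modulo $I$. By Lemma 3.1, modulo $J$ we can write $b=ip$ with $pai=1_{X_0}$. Lift $i$ and $p$. After a refinement, $pai-1$ is the sum of a morphism of norm less than $1$ and a morphism supported in $J$. Deleting from $X_0$ its letters in $J$ makes $pai$ invertible. So $\tilde b=i(pai)^{-1}p$ is an outer inverse of $a$ that lifts $b$. Put $e=1-a\tilde b$ and $e'=1-\tilde ba$.

By Lemma 3.1(1) and its dual, modulo $J$ we have $a-a\tilde ba=j_0T_0j_0'$, where
$$j_0=ej_0,\qquad j_0'=j_0'e',\qquad\|j_0\|,\|j_0'\|\le1,\qquad\|T_0\|<\delta.$$
Lift $j_0$ and $j_0'$ subject to the first two equations. By Lemma 4.1(1), after a refinement and the deletion of letters in $J$ from the source of $j_0$ and the target of $j_0'$, the lifts still have norm at most $1$.

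Now apply Lemma 3.1(1) and its dual to $e$ and $e'$ themselves, obtaining $j$ and $j'$. Then $j_0=jr$ and $j_0'=r'j'$ with $\|r\|,\|r'\|\le1$. Write $a-a\tilde ba=jTj'$. This gives the factorization, and $T\equiv rT_0r'$ modulo $J$. ∎

## 5. A local algorithm on lattices

### 5.1. Networks

Let $O$ be a discrete valuation ring with uniformizer $\pi$. Let $V=\bigoplus_sV_s$ be a space of dimension $m>0$ over its field of fractions, graded by *sides* $s=(j,\pm)$, with $V_{(j,+)}=V_{(j,-)}$. All lattices and subspaces of $V$, and all subspaces of their reductions, are graded. Fix a lattice $\Lambda^0$ with equal components on opposite sides. We write $\ell$ for length.

A *network* consists of *cells*. A cell $p$ has $\Delta_p$ numbered *ports* $e$, each with a side $s(e)$, and a subspace $R_p\subseteq V^E:=\bigoplus_eV_{s(e)}$. The ports are paired into *edges*. Each edge joins a *tail* port of some side $(j,-)$ to a *head* port of side $(j,+)$.

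A *state* gives each cell a lattice $\Lambda_p$. Consider an edge with tail at $p$ and head at $q$. In the relevant component, $\Lambda_q$ has a basis $(v_i)$ such that $(\pi^{-s_i}v_i)$ is a basis of $\Lambda_p$. The integers $s_i$ are the *exponents* of the edge. The state gives each edge one of two kinds of data.

* An edge may have an integer *threshold* $w$ that is not an exponent. Then we put $\Theta_e=\pi^{-w}\Lambda_q$ at its tail and $\Theta_e=\pi^w\Lambda_p$ at its head.
* An edge may be *cut*. Then each of its two ports carries a subspace $\Theta_e\subseteq V_{s(e)}$.

At a cell $p$, define a function $\Phi$ on lattices, up to an additive constant, by
$$\Phi(\Lambda)-\Phi(L)=\ell\Bigl(\frac{R_p\cap\Lambda^E}{R_p\cap L^E}\Bigr)-\sum_e\ell\Bigl(\frac{\Lambda_{s(e)}+\Theta_e}{L_{s(e)}+\Theta_e}\Bigr)\qquad(L\subseteq\Lambda).$$
Each term, taken with its sign, is supermodular.

For $\Lambda=\Lambda_p$, put $\bar\Lambda=\Lambda/\pi\Lambda$. Let $\bar R$ be the image of $R_p\cap\Lambda^E$ in $\bar\Lambda^E$, and $F_e$ the image of $\Lambda\cap\Theta_e$ in $\bar\Lambda_{s(e)}$. For $Z\subseteq\bar\Lambda$, with preimage $\tilde Z\subseteq\Lambda$, set
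$$\chi(Z)=\dim(\bar R\cap Z^E)-\sum_e\dim\bigl(Z_{s(e)}/(Z_{s(e)}\cap F_e)\bigr).\tag{5.1}$$
As thresholds are not exponents, $F_e$ is also the image of $\Lambda\cap\pi\Theta_e$. Therefore
$$\Phi(\pi^{-1}\tilde Z)-\Phi(\Lambda)=\chi(Z),\qquad\Phi(\tilde Z)-\Phi(\Lambda)=\chi(Z)-\chi(\bar\Lambda).\tag{5.2}$$

**Proposition 5.1.** *Let $m$, $\eta>0$, and a positive integer $i_0$ be given. For every sufficiently divisible $N$ there is a constant $\kappa$ such that every network has a state with the following properties, where $\nu_p=4m^4\eta\Delta_p+\kappa$.*

1. *$\Lambda^0\subseteq\Lambda_p\subseteq\pi^{-N}\Lambda^0$, and all thresholds lie in $[0,2^{2-i_0}N]$.*
2. *Every cut edge is charged to one of its ends, and at most $\eta\Delta_p$ edges are charged to $p$.*
3. *$\chi(Z)-\chi(\bar\Lambda_p)\le\nu_p$ whenever $Z$ contains the image $Z^0$ of $\Lambda^0$.*
4. *$\chi(Z)\le\nu_p$ whenever $Z$ is contained in the image $Z^1$ of $\Lambda_p\cap\pi^{1-N}\Lambda^0$.*

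*Suppose that the cells form a compact zero-dimensional space, that their ports and the $R_p$ are locally constant, and that the edges are given by homeomorphisms. Then the state can be chosen locally constant.*

The rest of this section proves the proposition.

### 5.2. The algorithm

At time $0$ all lattices equal $\Lambda^0$ and all thresholds equal $2^{1-i_0}N$. There are $N$ steps. In each step, every cell chooses a subspace $Z$ maximizing $\chi$ and replaces its lattice by $\pi^{-1}\tilde Z$. The ordered exponents of an edge change by at most $1$. After this, thresholds may be moved as described below.

Write $\Lambda_\tau$ for the lattice of a cell at time $\tau$, and put $\Lambda'_\tau=\pi^\tau\Lambda_\tau$. For $\tau<n$ consider
$$\ell\bigl(\Lambda_n/(\Lambda_\tau+\pi\Lambda_n)\bigr)\qquad\text{and}\qquad\ell\bigl((\Lambda'_\tau\cap\pi^{-1}\Lambda'_n)/\Lambda'_n\bigr).\tag{5.3}$$
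Both numbers lie in $[0,m]$ and are non-increasing in $\tau$. Their sum is $m$ if $n=\tau+1$. For an edge, let $\rho(\tau,n)\le4m$ be the sum of these four numbers at its two ends.

Fix $c$ with $2^c\ge4(m+1)$. For each $i\ge0$ choose an integer $n_i\ge1$ such that
$$4m\,2^{i+c+1}(1+\eta)^{-n_i}\le2^{-i-1}\eta.\tag{5.4}$$
A threshold has *room $i$* if the closed interval of radius $2^{-i}N$ around it contains no exponent.

Each edge runs recursive procedures $Q(r,i)$, starting with $Q(4m,i_0)$ at time $0$. The procedure $Q(r,i)$ is called at a time $\tau$ when the threshold has room $i$. Let $\mathcal I$ be the corresponding interval. The procedure *returns* at the first time $n>\tau$ with $\rho(\tau,n)>r$, abandoning the calls nested in it.

The procedure $Q(0,i)$ does nothing, and returns after one step. For $r>0$, the procedure $Q(r,i)$ runs in *rounds*.

* A round starts with a threshold that has room $i+c$, the corresponding interval lying in $\mathcal I$. The first round uses the current threshold.
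* The round waits for $2^{-i-c-1}N$ steps. It then calls $Q(r-1,i_1),Q(r-1,i_2),\dots$ in succession. Here $i_1=i+c+1$ and $i_{l+1}=f_{r-1}(i_l)$, with $f_{r-1}$ defined below.
* Whenever one of these calls returns and $Q(r,i)$ does not, the edge makes a *request*.
* If the request is accepted, the threshold is moved and a new round starts. A suitable position in $\mathcal I$ exists because there are at most $m$ exponents.
* If it is refused, the refusal is blamed on one end. When an end has been blamed $n_i$ times in the round, the edge is cut and charged to that end. Each $\Theta_e$ is then replaced, once and for all, by a subspace that gives the same $F_e$.

Put $f_0(i)=i+1$ and $f_r(i)=i_{2n_i+1}$. A round makes fewer than $2n_i$ calls. By induction on $r$, until $Q(r,i)$ returns or the edge is cut, and including that moment, the threshold has room $f_r(i)$ and the corresponding interval lies in $\mathcal I$.

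Only finitely many values of $i$ occur, and they do not depend on $N$. We take $N$ so divisible that all the radii involved are integers. Thus the algorithm is well defined, and (1) holds.

It remains to say which requests are accepted. The *class* of a request at one end records the side of the port, $r$, $i$, the starting time of the call that just returned, and the number of times this end has been blamed in the round.

If a cell has $n$ requests of one class at a given time, its quota for them is $\lceil\eta n\rceil$. Accept a maximal set of requests that respects all quotas. Blame each refusal on an end whose quota is full.

Such a set can be found greedily, treating the pairs (tail port number, head port number) in a fixed order. Requests with the same pair do not compete. We make all choices by fixed rules, so the last assertion of the proposition follows by induction on time.

### 5.3. The cut edges

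Fix a cell $p$ and a pair $(r,i)$. Because of the waiting periods, at most $2^{i+c+1}\Delta_p$ rounds of type $(r,i)$ at the ports of $p$ reach a request. Let $a_0$ be their number. Let $a_l$ be the number of them in which the end at $p$ is blamed at least $l$ times.

Blame requires a full quota. So at least $\eta a_{l+1}$ rounds end in an acceptance after exactly $l$ blames. Hence $(1+\eta)a_{l+1}\le a_l$. Summing over $(r,i)$ and using (5.4) proves (2).

We also need the following count. Fix a step. For each port and each $r$, at most one request follows a call that contains this step. Whether a request has this property depends only on its time and its class. Therefore
$$\text{at most }4m\eta\Delta_p+\kappa_1\text{ such requests at }p\text{ are accepted,}\tag{5.5}$$
where $\kappa_1$ is the number of possible pairs (time, class). This number does not depend on the network.

### 5.4. The inequalities

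Fix a cell and a subspace $Z\supseteq Z^0$ at time $N$. Put $L=\tilde Z$ and $L_\tau=L\cap\Lambda_\tau$, so that $L_0=\Lambda_0$. Using the modules $\Theta_e$ in force at time $\tau$, write
$$G(\tau)=\Phi(\Lambda_\tau)-\Phi(L_\tau)=d(\tau)-\sum_ed_e(\tau),$$
with the terms as in the definition of $\Phi$. Then $G(0)=0$ and $0\le d_e\le m$.

Call step $n$ *critical* if $\Lambda_n\ne\Lambda_{n-1}+L_n$. There are at most $m$ critical steps, as each increases the length of $\Lambda_\tau/L_\tau$.

First disregard the moves of thresholds. The modules $\Theta_e$ then only increase, which can only decrease the $d_e$. Cutting an edge changes no $d_e$. At a non-critical step, supermodularity shows that $d$ does not decrease and no $d_e$ increases. At any step, the choice of $\Lambda_n$ and supermodularity give, for the old $\Phi$,
$$\Phi(\Lambda_n)-\Phi(L_n)\ge\Phi(\Lambda_{n-1}+L_n)-\Phi(L_n)\ge\Phi(\Lambda_{n-1})-\Phi(L_{n-1}).$$
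So $G$ does not decrease at a critical step either.

Now consider the moves. Call a port *exceptional* if one of its accepted requests follows a call containing a critical step. By (5.5) there are at most $m(4m\eta\Delta_p+\kappa_1)$ exceptional ports.

Let $e$ be another port. Suppose that a procedure $Q(r,i)$, called at time $\tau$, moves its threshold at time $n$, after a call that started at time $\tau'$. Then
$$r\le\rho(\tau',n)\le\rho(\tau,n)\le r.$$
So each number in (5.3) is the same for $\tau$ and $\tau'$. In particular $\Lambda_\tau+\pi\Lambda_n=\Lambda_{\tau'}+\pi\Lambda_n$. We also have $\Lambda_n=\Lambda_{\tau'}+L_n$ and $\pi\Lambda_n\subseteq L_n$. Hence $\Lambda_n=\Lambda_\tau+L_n$, and there is no critical step between $\tau$ and $n$.

The new threshold lies in $\mathcal I$, which contained no exponent at time $\tau$. Using it at time $\tau$ would not have changed $d_e(\tau)$. Consequently $d_e(n)\le d_e(\tau)$.

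By induction on time, $d_e$ never exceeds the value it had just after the latest critical step. Thus only exceptional ports can lower $G$ between one critical step and the next, or after the last one. Each lowers it by at most $m$ in each such interval. So
$$G(N)\ge-m^3(4m\eta\Delta_p+\kappa_1).$$
By (5.2), this is (3), with $\kappa=m^3\kappa_1$.

For (4), use the decreasing lattices $\Lambda'_\tau$ and the modules $\pi^\tau\Theta_e$. By (5.2), each $\Lambda'_n$ maximizes the corresponding function $\Phi$ between $\pi\Lambda'_{n-1}$ and $\Lambda'_{n-1}$. If $Z\subseteq Z^1$, then $L=\pi^{N-1}\tilde Z$ is contained in $\Lambda'_0$. Put $L_\tau=L+\Lambda'_\tau$, and call step $n$ critical if $L\cap\Lambda'_n\ne L\cap\Lambda'_{n-1}$. Repeat the argument with inclusions reversed, using the second number in (5.3). It gives $\Phi(\Lambda'_N)-\Phi(L)\ge-\nu_p$, which is (4). ∎

## 6. Regularity up to a small border

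The next lemma uses the classical maximal rank argument for linear spaces of matrices (cf. Flanders [12]).

**Lemma 6.1.** *Let $\bar\Lambda$ be a graded $k$-space of dimension at most $m$. Let $\bar R\subseteq\bar\Lambda^E$ and $F_e\subseteq\bar\Lambda_{s(e)}$ be subspaces, and define $\chi$ by (5.1). For each port $e$ let $\varepsilon_e$ be a linear form in the coordinates indexed by the ports of side $s(e)$. For generic $(\varepsilon_e)$, the map*
$$\psi\colon\bar R\to\bigoplus_e\bar\Lambda_{s(e)}/F_e,\qquad\xi\mapsto(\varepsilon_e\xi+F_e)_e,$$
*satisfies $\dim\ker\psi\le\max_Z\chi(Z)+m^3$.*

*Proof.* Take forms with algebraically independent coefficients. As $k$ is algebraically closed, extending the field does not change $\max\chi$. Let $Z$ be the smallest graded subspace with $\ker\psi\subseteq Z^E$. It is defined over a field $k_0$ of transcendence degree at most $m^2$ over $k$.

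Start with $\bar R\cap Z^E$ and impose the conditions $\varepsilon_e\xi\in F_e$ one port at a time. With at most $m^2$ exceptions, $\varepsilon_e$ is generic over the field generated by $k_0$ and the earlier forms. For such a port, the map from the current space to $Z_{s(e)}/(Z_{s(e)}\cap F_e)$ has maximal rank in the linear family obtained by varying $\varepsilon_e$.

Every member of that family therefore sends the kernel of this map into its image. The kernel contains $\ker\psi$, whose coordinates span $Z$. So the map is onto. Counting dimensions proves the lemma. ∎

**Proposition 6.2.** *Let $I$ be an ideal, $h\in M$, and $J=\langle h\rangle$. Let $b$ be a $\delta$-witness for $a\in A(P)$ modulo $I+J$. For every $\varepsilon>0$ there is an $\varepsilon$-monomial substitution $\sigma$ such that, modulo $I$, the morphism $\sigma(a)$ has a bordered $2^9\delta$-witness with the following properties:*

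* *its border objects have dimension at most $h$;*
* *its main block is congruent to $b$ modulo $J$.*

*The substitution is a refinement followed by a substitution that is the identity modulo $J$.*

*Proof.* By Lemmas 4.3 and 4.1, after a refinement we can write, modulo $I$,
$$a=g(1\oplus T)g',\qquad T=T_0+T_1,$$
with $\|T_0\|<\delta$ and $T_1$ supported in $J$. The blocks of $g,g'$ adjacent to $T$ have norm at most $1$. We shrink $\varepsilon$ so that the finitely many norm bounds used below at most double under $\sigma$.

It suffices to find a bordered $2^7\delta$-witness for $\sigma(T)$ that vanishes modulo $J$. Scaling $T$ and $\delta$ together, we may assume that $\|T_1\|\le1$ and $\delta<2^{-10}$.

**Linearization.** Use Higman's trick. Introduce a new unknown for the result of each application of some $u_j^{\pm1}$ in the monomials of $T_1$. Each new unknown is defined by an equation $u_j\xi^--\xi^+=0$, where $\xi^\pm$ are constant combinations of unknowns, with coefficients of norm at most $1$.

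Add a coupling from the $J$-part of the source of $T_1$ to itself, and insert it and its inverse at the start of each monomial. Then every unknown occurs as one of the $\xi^\pm$. With a similar coupling on the target, the output rows also have the form $u_j\xi^--\xi^+$, with $\xi^-=0$.

We obtain $T_1\oplus1=g_2(L\oplus0)g_2'$, where $g_2,g_2'$ and their inverses have norm at most $1$. Here $L$ is the restriction of
$$(\xi_j^-,\xi_j^+)_j\mapsto\bigl((1\otimes u_j)\xi_j^--\xi_j^+\bigr)_j$$
to a constant subobject
$$\bigoplus_xR_x\otimes x\ \subseteq\ \bigoplus_j(V_j\otimes X_j)\oplus(V_j\otimes Y_j),$$
with the induced norm. The $V_j$ are finite-dimensional coordinate spaces over some $K_n$. Only letters and couplings in $J$ occur in $L$. Put $V_{(j,\pm)}=V_j$, and let $\Lambda^0$ be the standard lattice.

**The network.** By (M1) and (M2), there is a constant $C$ such that, for arbitrarily large $n_0$, the letters $x$ in $J$ can be written
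$$\mu(x)=\sum_yn_{xy}y,\qquad h=\sum_yn_yy,\qquad n_y\ge n_0,\quad n_{xy}\le Cn_y.$$
For each pair $(x,y)$ take a copy of $\Omega_y$ as a space of cells. Such a cell has $n_{xy}$ ports of side $(j,-)$ for each occurrence of $x$ in $X_j$, and likewise for $(j,+)$ and $Y_j$. Its subspace is $R_x^{n_{xy}}$.

The spaces of ports of sides $(j,-)$ and $(j,+)$ have the same measure. A measure-preserving homeomorphism between them defines the edges.

Choose $\theta=|t|^{c_0}\in(8\delta,16\delta]$, with $c_0$ a positive integer. Choose $i_0$ so that $\theta^{-2^{2-i_0}}<1+\varepsilon$. Apply Proposition 5.1 with a small $\eta$, to be fixed below, with $N$ divisible by $c_0n$, and with $O=k[[\pi]]$, where $\pi=t^{c_0/N}$. Thus $|\pi|^N=\theta$.

**The substitution.** Partition each $\Omega_y$ into clopen sets on which all final data of the cells and their edges are constant. These sets are the new letters.

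The *type* $\tau$ of an edge records its index $j$, the lattices at its ends, and its threshold or cutting data. The tails and the heads of the edges of type $\tau$ form objects $X_\tau,Y_\tau$ of equal dimension. Introduce a coupling $u_\tau$ between them.

At each cell choose generic forms $\varepsilon_e$ as in Lemma 6.1. They define a constant invertible change of coordinates over $k$ on the ports of each side. In these coordinates put
$$\sigma(u_j)=\bigoplus_\tau\pi^{w(\tau)}u_\tau,$$
where $w(\tau)=0$ for cut edges. This substitution is $\varepsilon$-monomial.

**The leading term.** Omit for the moment the rows of $\sigma(L)$ that belong to cut edges. For each port of a cut edge, add instead the rows that give the value at this port modulo $\Theta_e$.

Use $R_p\cap\Lambda_p^E$ as the source lattice at $p$. Use $\pi^w\Lambda_p+\Lambda_q$ as the target lattice of an uncut edge, and the image of $\Lambda_p$ in $V_{s(e)}/\Theta_e$ for the added rows.

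On an uncut edge, use the basis $(v_i)$ of Section 5.1. Assign the rows with $s_i>w$ to the tail, multiplying them by $u_\tau^{-1}$, and the other rows to the head. In each row the contribution of the opposite end is divisible by $\pi$. So the matrix is integral, and modulo $\pi$ it is the direct sum of the constant maps $\psi$ of Lemma 6.1, up to signs.

Put $\nu'_p=\nu_p+m^3$. We apply Lemma 6.1 twice.

* Applied inside $Z^1$, with Proposition 5.1(4), it shows that $\ker\psi\cap(Z^1)^E$ has dimension at most $\nu_p'$.
* Applied to the subspaces $F_e+Z^0_{s(e)}$, it shows that the image of $\psi$ and the image of $(Z^0)^E$ together have codimension at most $\nu_p'$. Indeed, the new function $\chi$ increases when $Z$ is replaced by $Z+Z^0$, and for $Z\supseteq Z^0$ it has the old differences $\chi(Z)-\chi(\bar\Lambda)$. So Proposition 5.1(3) applies.

The functionals $\pi^Nf$, with $f$ integral on $(\Lambda^0)^E$, are integral on $\Lambda_p^E$. Their reductions have common kernel $(Z^1)^E$. We can therefore make $\psi$ bijective by adding:

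* at most $\nu_p'$ arbitrary rows and at most $\nu_p'$ arbitrary columns;
* some rows $\pi^Nf$;
* some columns obtained by feeding vectors of $\Lambda^0$ into ports.

Let $L'$ be the matrix with the additions of the first kind. With all the additions we get a matrix
$$\begin{pmatrix}L'&q\\\pi^Nf&0\end{pmatrix}$$
that is integral and invertible modulo $\pi$. Its inverse $\left(\begin{smallmatrix}b'&i\\r&d\end{smallmatrix}\right)$ is integral too, and
$$b'L'b'=b',\quad1-b'L'=i\pi^Nf,\quad1-L'b'=qr,\quad L'-L'b'L'=-qd\pi^Nf.$$

In the original norms, $f$ and the main rows of $q$ have norm at most $1$. The source lattices lie in $\pi^{-N}(\Lambda^0)^E$, and the target lattices of uncut edges contain $\Lambda^0$. Hence the main blocks of
$$b',\qquad1-b'L',\qquad1-L'b',\qquad L'-L'b'L'\tag{6.1}$$
have norms at most $\theta^{-1},1,1,\theta$ respectively.

Finally restore the omitted rows, together with an identity block of new columns. The outer inverse extends, with the same bounds.

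**Conclusion.** We have bordered $\sigma(L)$. The border at $p$, including that of the cut edges charged to $p$, has at most $\nu'_p+2m\eta\Delta_p$ rows and at most as many columns.

At a cell of type $(x,y)$, the number $\Delta_p$ is at most a fixed multiple of $n_y$. Choosing $\eta$ small, then $N$ and $\kappa$, and then $n_0$ large, we make both border objects of dimension at most $\sum_yn_yy=h$.

The term $T_0$ changes $\sigma(L)\oplus0$ by a morphism of norm less than $8\delta<\theta$. By (6.1) and Lemma 2.1(2), the changed matrix still has a bordered outer inverse whose main defect is at most $\theta$. This outer inverse vanishes modulo $J$. Parts (1) and (3) of Lemma 2.1 give the required bordered witness for $\sigma(T)$. ∎

## 7. Removing the border

### 7.1. Solutions of a pencil

A *pencil* over a presentation $Q$ is a morphism
$$L=c+\alpha U\beta\colon S\to S',\qquad U=\bigoplus_j1_{V_j}\otimes u_j,$$
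where $c,\alpha,\beta$ are constant and the $V_j$ are finite-dimensional. Fix a field $K_n$ containing its coefficients.

A *model* assigns to each letter a Banach space over $K_n$ with norms in $|K_n|$, and to each coupling an isometric isomorphism. Finite-dimensional subspaces of these spaces have orthonormal bases and orthogonal complements.

A *solution* is a vector $\xi$ in a model with $L\xi=0$. Its *support* is the smallest family of subspaces of the $V_j$ that carries $\beta\xi$. Taking direct sums shows that some solution has a largest support $V^0=(V_j^0)$. Let $\iota$ be the inclusion of $\bigoplus V_j^0\otimes Y_j$ in $\bigoplus V_j\otimes Y_j$, and let $\bar\beta$ be $\beta$ modulo $V^0$.

**Lemma 7.1.** *There are $s,s_1,s_2\in A(Q)$ such that $p=Ls+\alpha\iota s_1$ satisfies $pL=L$, and $\bar\beta=s_2L$.*

*Proof.* Let $\omega$ be the constant cokernel of $\alpha\iota$. We claim that every solution $\xi'$ of $\omega L\xi'=0$ has $\bar\beta\xi'=0$.

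Take a solution $\xi$ of $L$ with support $V^0$. Write $\beta\xi=\sum v_{ji}\otimes a_{ji}$, where $(v_{ji})_i$ is a basis of $V_j^0$ and the $a_{ji}$ are independent for each $j$. We also have $L\xi'=\alpha\sum v_{ji}\otimes y_{ji}$ for suitable $y_{ji}$.

Choose bounded maps $z_j$ from the first model to the second with $z_ja_{ji}=-y_{ji}$. After scaling $\xi'$, they have norm at most $1$. In the direct sum of the two models, with couplings $u_j+z_j$, the vector $\xi+\xi'$ solves $L$. Maximality of $V^0$ proves the claim.

Write $S=S_0\oplus S_1$, where $S_0$ is the common kernel of the constant maps $\omega c$ and $\bar\beta$. Then $\omega L$ vanishes on $S_0$. By the claim, its restriction $L_1$ to $S_1$ has no nonzero solution.

Over $\mathfrak B(Q)((t^{1/n}))$, consider the model
$$x\mapsto\operatorname{Hom}(S_1,x)\big/\overline{\{fL_1\}}.$$
The class of $1_{S_1}$ is a solution of $L_1$, so it is zero. Thus $\|1-fL_1\|<1$ for some polynomial $f$, and $L_1$ has a left inverse $\bar s$ in $A(Q)$.

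Put $s=\bar s\omega$. Then $\omega(L-LsL)=0$ and $\bar\beta=\bar\beta sL$. If $r$ is a constant projection onto the image of $\alpha\iota$, then $p=Ls+r(1-Ls)$ works. ∎

Dually, solutions $\xi^*L=0$ of the transposed pencil have a largest support $W^0$, with $W_j^0\subseteq V_j^*$.

**Proposition 7.2.** *For every pencil $L$ over $Q$, one of the following holds.*

**(a)** *$LsL=L$ for some $s\in A(Q)$.*

**(b)** *There are integers $n$ and $q_j\le n$, isometric scalar matrices $\gamma_j,\gamma_j'$, and constants $C,\varepsilon_0>0$ with the following property. Let $\varphi$ be a substitution of the form*
$$\varphi(x)=x'\oplus H^n,\qquad\varphi(u_j)=\gamma_j(1_{H^{q_j}}\oplus u_j')\gamma_j',\tag{7.1}$$
*where $H=H_1\oplus H_1$, the matrices $\gamma_j,\gamma'_j$ act on the copies of $H$, and $\|u_j'^{\pm1}\|<1+\varepsilon_0$. Suppose that $\varphi(L)$ has a bordered $\delta$-witness with both border objects equal to $H_1$.*

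*Then an arbitrarily small change of the $\varphi(u_j)$, in the rows and columns of the copies of $H$, gives $\varphi(L)$ a $C\delta$-witness. Modulo $H$, it agrees with the main block of the given witness.*

*Proof.* Suppose first that $W^0$ annihilates $V^0$. By the dual of the last assertion of Lemma 7.1, $\alpha\iota$ is a right multiple of $L$. Hence so is $p$, and (a) holds. Assume from now on that $W^0$ does not annihilate $V^0$.

**Planting solutions.** Take a solution $\xi$ with support $V^0$, and write $\beta\xi=\sum v_{ji}\otimes a_{ji}$ with $(a_{ji})_i$ orthonormal. The equation $L\xi=0$ involves only the finitely many components of $\xi$ and of the vectors $u_ja_{ji}$. It therefore holds in finite-dimensional subspaces of the model, for any maps that agree with $u_j$ on the $a_{ji}$.

Do the same for a transposed solution with support $W^0$, and take the direct sum of the first spaces with the duals of the second. Pad these sums to a common dimension $n$. Orthonormal bases give $\gamma_j,\gamma_j'$ such that the identity block in (7.1) is $1_{A_j}\oplus1_{B_j}$, with
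$$A_j=H^{\dim V_j^0},\qquad B_j=H^{\dim W_j^0},$$
and with the following properties.

Absorb $\gamma_j,\gamma_j'$ into $\alpha,\beta$. There are constant maps $\kappa\colon H\to S$ and $\kappa'\colon S'\to H$ with $L\kappa=0$ and $\kappa'L=0$. The map $\beta\kappa$ pairs a basis of $V_j^0$ with the inclusions of the summands of $A_j$. The map $\kappa'\alpha$ pairs a basis of $W_j^0$ with the projections onto the summands of $B_j$.

Regard $x'$ and $H$ as letters, and the $u_j'\colon X_j'\to Y_j'$ as couplings. Then $L$ becomes a pencil $c'+\alpha'U'\beta'$, with $\beta'\kappa=0$ and $\kappa'\alpha'=0$. Its largest supports are contained in $V^0$ and $W^0$.

Apply Lemma 7.1 and its dual to this pencil, and use persistence to choose $\varepsilon_0$. We get $p,p'$, of bounded norm, with $pL=L=Lp'$. Up to a right multiple of $L$, the morphism $p$ factors through $\alpha'$ restricted to $V^0$. Up to a left multiple of $L$, the morphism $p'$ factors through the $W^0$-coordinates of $\beta'$.

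**Adjusting the border.** Let $\mathfrak b$ be the given outer inverse of $\mathfrak a=\left(\begin{smallmatrix}L&w\\w'&w''\end{smallmatrix}\right)$. We have $\mathfrak a=\Gamma\mathfrak a'\Gamma'$, where
$$\Gamma=\begin{pmatrix}1&0&(1-p)w\\0&1&0\end{pmatrix},\quad\mathfrak a'=\begin{pmatrix}L&pw&0\\w'p'&w''&1\\0&1&0\end{pmatrix},\quad\Gamma'=\begin{pmatrix}1&0\\0&1\\w'(1-p')&0\end{pmatrix}.$$
So $\Gamma'\mathfrak b\Gamma$ is an outer inverse of $\mathfrak a'$. If $D$ was the main defect, the new main defect is $pDp'$. Both border objects are now $H$.

Subtracting multiples of main rows and columns, we reach a bordered matrix
$$\begin{pmatrix}L&\alpha'\omega\\\omega'\beta'&\omega''\end{pmatrix},$$
where $\omega$ takes values in $\bigoplus V_j^0\otimes Y_j'$ and $\omega'$ depends only on the $W^0$-coordinates. After scaling the border, we may assume that the whole defect is less than a fixed multiple of $\delta$.

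Choose constant splittings $S=S_1\oplus\kappa(H)$ and $S'=\ker\kappa'\oplus H$. The column $\kappa$ and the row $\kappa'$ of the bordered matrix are zero. Delete them, and call the result $\mathfrak a_1$.

**The perturbation.** By the description of $\beta\kappa$ and $\kappa'\alpha$, there are morphisms $z_j^1\colon A_j\to Y_j'$, $z_j^2\colon X_j'\to B_j$, and $z_j^3\colon A_j\to B_j$ such that
$$(1\otimes z^1)\beta\kappa=\omega,\qquad\kappa'\alpha(1\otimes z^2)=\omega',\qquad\kappa'\alpha(1\otimes z^3)\beta\kappa=\omega''.$$
The last equation is solvable because $W^0$ does not annihilate $V^0$.

Add $\lambda z_j^1+\lambda z_j^2+\lambda^2z_j^3$ to $1\oplus u_j'$. In the chosen splittings, $L$ becomes
$$\begin{pmatrix}1&0\\0&\lambda\end{pmatrix}\bigl(\mathfrak a_1+O(\lambda)\bigr)\begin{pmatrix}1&0\\0&\lambda\end{pmatrix}.$$
For small $\lambda\ne0$, Lemma 2.1 gives a $C\delta$-witness. None of these operations changes the witness modulo $H$. ∎

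### 7.2. Making room

**Lemma 7.3.** *Let $\varphi$ be an $\varepsilon$-assignment of an $M$-presentation $P$. Let $\m6T$ denote a nonempty set of letters, written $\mathcal T$, and let $g\in\bigcap_{x\in\mathcal T}\langle\mu(x)\rangle$. Fix $n$, integers $q_j\le n$, and isometric scalar matrices $\gamma_j,\gamma_j'$ of the appropriate sizes.*

*After a refinement there are an object $H$ with $\langle\mu(H)\rangle=\langle g\rangle$, and an $\varepsilon$-assignment congruent to $\varphi$ modulo $\langle g\rangle$, such that (7.1) holds for all $x\in\mathcal T$ and all couplings with a letter of $\mathcal T$ on each side.*

*Proof.* Realize each letter of the target presentation by a measured space, and each of its couplings by a measure-preserving homeomorphism. The morphism $\varphi(u_j)$ is close to some $\gamma G_j\gamma'$, as in the definition of an $\varepsilon$-monomial isomorphism. The direct sum $G_j$ determines a measure-preserving homeomorphism $\theta_j$ between the spaces of $\varphi(X_j)$ and $\varphi(Y_j)$.

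By (M2), the space of each letter splits into $|\mathcal T|$ clopen sets that generate the same ideal as the letter. Allot one of them to each $x\in\mathcal T$. By (M3), there is $h_0$ with $\langle h_0\rangle=\langle g\rangle$ such that, for each $x\in\mathcal T$, the sets allotted to $x$ in the letters of $\varphi(x)$ contain $2n$ disjoint copies of $\Omega_{h_0}$.

Fix a point of $\Omega_{h_0}$. For each relevant $j$, choose $q_j$ of its copies in $\varphi(X_j)$. Then choose $q_j$ of its copies in $\varphi(Y_j)$ that avoid the $\theta_j$-images of the former. The same choice works on a clopen neighbourhood of the point. Cover $\Omega_{h_0}$ by finitely many such neighbourhoods $U_1,\dots,U_r$.

Call two points *adjacent* if some $\theta_j$ maps a copy of one to a copy of the other. Let $C_i$ consist of the points of $U_i$ that are neither equal nor adjacent to a point of $C_1\cup\dots\cup C_{i-1}$. The union $C$ of the $C_i$ is clopen. Every point is equal or adjacent to a point of $C$, so $\langle\mu(C)\rangle=\langle g\rangle$.

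The chosen copies over $C$ form clopen sets $E_j$ and $E_j'$, each of measure $q_j\mu(C)$, with $\theta_j(E_j)\cap E_j'=\varnothing$. Split the couplings along these sets and their images and preimages. Split the letters accordingly, in the same way in all copies of $C$, and give corresponding parts of these copies the same name. Each copy of $C$ becomes the same object $H$.

Now $G_j$ has a direct summand
$$E_j\oplus\theta_j^{-1}(E_j')\to\theta_j(E_j)\oplus E_j'.$$
Replace it by the identity $E_j=H^{q_j}\to E_j'$ and a new coupling $\theta_j^{-1}(E_j')\to\theta_j(E_j)$.

Change $\gamma,\gamma'$ on the letters of $H$ so that this identity block is in the position prescribed by (7.1). Finally, delete the rows and columns of that block from the small remainder $\varphi(u_j)-\gamma G_j\gamma'$. All these changes vanish modulo $\langle g\rangle$. ∎

## 8. Exchange rings with prescribed monoids

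**Proposition 8.1.** *Let $L$ be a pencil over an $M$-presentation $P$. For all $\varepsilon,\delta>0$ there is an $\varepsilon$-substitution $\varphi$ into an $M$-presentation such that $\varphi(L)$ has a $\delta$-witness.*

*Proof.* List the sets of letters $\mathcal T_1,\dots,\mathcal T_r$ by non-decreasing size. Let $I_i$ be the ideal generated by the dimensions of the letters outside $\mathcal T_i$. Put $J_0=M$ and $J_i=I_1\cap\dots\cap I_i$. Then $J_r=0$.

Apply Proposition 7.2 to each of the pencils $L$ modulo $I_i$. Shrink $\varepsilon<1/2$ so that it is below all the numbers $\varepsilon_0$ that occur, and so that the morphisms $s$ of case (a) persist with bounded norm.

We show by induction on $i$ that, for every $\delta>0$, some $\varepsilon$-assignment $\varphi$ gives $a=\varphi(L)$ a $\delta$-witness modulo $J_i$. The cases $i=0,1$ are trivial, as all letters are deleted.

For the inductive step, write $I=I_i$, $J=J_{i-1}$, and $\mathcal T=\mathcal T_i$. For each $x\in\mathcal T$, the set $\mathcal T\setminus\{x\}$ occurs earlier in the list. Hence
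$$J\subseteq I+\langle\mu(x)\rangle.\tag{8.1}$$
If some $x\in\mathcal T$ has dimension in $I$, then $J_i=J$ and we are done. Otherwise the letters of $P/I$ are exactly those of $\mathcal T$.

Take $\varphi$ and a $\delta$-witness $b$ modulo $J$, with $\delta$ small. By Lemma 4.2, it suffices to change $\varphi$ modulo $J$ only by refinements, and to find a $C\delta$-witness modulo $I$ that agrees with $b$ modulo $I+J$. Here $C$ must not depend on $\delta$.

*Case (a).* Modulo $I$ we have $asa=a$, with $\|s\|$ bounded. Lemma 4.3 lifts $b$ from $I+J$ to an outer inverse $\tilde b$ modulo $I$. Its defect $D$ satisfies $DsD=D$. As $\|D\|<\delta$ modulo $I+J$, the defect vanishes modulo $I+J$ once $\delta\|s\|<1$. Then
$$\tilde b+(1-\tilde ba)sDs(1-a\tilde b)$$
is an outer inverse modulo $I$ with defect $0$, and it agrees with $b$ modulo $I+J$.

*Case (b).* Let $g\in J$ be the sum of the dimensions of those letters of the target presentation that lie in $J$. Then $b$ is a witness modulo $\langle g\rangle$. By (8.1) and distributivity, $g=g_1+g_2$ with $g_1\in\bigcap_{x\in\mathcal T}\langle\mu(x)\rangle$ and $g_2\in I$.

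Apply Lemma 7.3 to $g_1$, doubling all multiplicities. We obtain (7.1) with $H=H_1\oplus H_1$ and $\langle\mu(H_1)\rangle=\langle g_1\rangle\subseteq J$. The morphism $b$ is still a witness modulo $J$ and modulo $I+\langle g_1\rangle$.

Next apply Proposition 6.2 with $h=\mu(H_1)$, taking its parameter so small that we retain an $\varepsilon$-assignment. The form (7.1) is preserved. Add couplings that make both border objects summands of $H_1$, and pad the border with zeros.

Proposition 7.2 now gives the required witness modulo $I$, after a small change in the rows and columns of $H$. Lift this change to a small morphism in the same rows and columns. It vanishes modulo $J$, which completes the induction. ∎

**Theorem 8.2.** *There is a countable $k$-linear additive category in which idempotents split, all endomorphism rings are exchange rings, and the monoid of isomorphism classes of objects is $M$.*

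*Proof.* Call a morphism of $A(P)$ *rational* if it is built from polynomial morphisms by sums, products, matrices, and inverses of invertible morphisms. By the usual linearization, a rational morphism $a$ satisfies $a\oplus1=gLg'$, with $L$ a pencil and $g,g'$ rational and invertible.

By Proposition 8.1, persistence, and Lemma 2.1, there is a substitution $\varphi$, defined on any prescribed finite set of rational morphisms, such that $\varphi(a)$ has a $1$-witness. By Lemma 2.1(2), we may replace the $\varphi(u_j)$ by close polynomial morphisms. Then $\varphi$ preserves rationality.

The witness can be taken rational too. Write it as $ip$ with $p\varphi(a)i=1$, using Lemma 3.1. For close polynomial approximations $i_0,p_0$, replace it by $i_0(p_0\varphi(a)i_0)^{-1}p_0$. The proof of Lemma 3.1 also shows that rational idempotents have rational splittings.

We now construct $M$-presentations $P_n$, additive subcategories $\mathcal C_n\subseteq A(P_n)$, and dimension-preserving $k$-linear functors $\mathcal C_n\to\mathcal C_{n+1}$. Each $\mathcal C_n$ contains all objects and is generated over $k$ by finitely many rational morphisms, so it is countable. Each stage performs one task of the following kinds.

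1. For a nonzero element of $M$, add a letter of that dimension.
2. For two nonzero objects of equal dimension, add a coupling and its inverse.
3. For an idempotent, add a rational splitting.
4. For an endomorphism $a$, apply a substitution as above that is defined on $\mathcal C_n$. Add a rational $1$-witness for the image of $a$, and the inverse in (2.1).

There are countably many tasks, so all can be scheduled. Let $\mathcal C$ be the direct limit.

Any finite set of equations in $\mathcal C$ holds at some stage. By Lemma 3.1(2), isomorphic objects therefore have equal dimension. By tasks 1 and 2, dimension identifies the isomorphism classes of objects with $M$. By task 3, idempotents split. By task 4 and Nicholson's criterion, all endomorphism rings are exchange rings. ∎

*Proof of the Main Theorem.* Let $R$ be the endomorphism ring of an object $X$ of dimension $e$. As $e$ is an order-unit, every object is a summand of a power of $X$. As idempotents split, $(V(R),[R])\cong(M,e)$. An algebra over the algebraic closure of $k$ is in particular a $k$-algebra. ∎

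**Remark 8.3.** The monoid $\langle x\mid2x=3x\rangle$ embeds in a countable simple conical refinement monoid [18]. The latter is not $\mathbb N$, so it has no atoms and is weakly divisible. Its product with any countable distributive semilattice with zero and unit again satisfies the hypotheses of the Main Theorem. Thus the theorem covers non-separative monoids with very complicated lattices of ideals.

**Remark 8.4.** Weak divisibility is used to form large cells in Proposition 6.2 and to make room in Lemma 7.3. Neither construction is available at an atom of a quotient of $M$. To obtain a regular ring one would have to make the defect zero, whereas Proposition 8.1 only makes it small. The countable realization problem remains open in both of these directions.
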